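\documentclass[conference,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Remark}{Remark}
\newtheorem{Example}{Example}
\newtheorem{Corollary}{Corollary}
\newtheorem{Definition}{Definition}

\newcommand{\CFB}{\mathcal{C}_{\mathrm{FB}}}
\newcommand{\CNo}{\mathcal{C}_{\mathrm{NoFB}}}
\newcommand{\CE}[1]{\mathcal{C}_{\mathrm{Enh}}^{(#1)}}
\newcommand{\RM}[1]{\mathcal{R}_{\mathrm{M}}^{(#1)}}
\newcommand{\RSP}{\mathcal{R}_{\mathrm{SP}}}
\newcommand{\RF}[1]{R_{\mathrm{FB},#1}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}
\title{Any Positive Feedback Rate Improves the Whole Boundary of Marton's Region for Nondegenerate Broadcast Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wu and Wigger showed that feedback of any positive rate enlarges the capacity region of a strictly less-noisy discrete memoryless broadcast channel (DMBC) wherever the enhanced-channel outer bound leaves room. We remove the ordering between the receivers. If each receiver can distinguish any two inputs, and no two inputs form a physically degraded channel, then arbitrarily small feedback rates improve every pair of positive rates in Marton's region and in each of its multi-letter extensions. If such a channel is also more capable, feedback from the stronger receiver alone improves all these pairs and increases the sum capacity. Some hypothesis is necessary: we give a stochastically degraded DMBC on which perfect feedback is useless although the outer bound leaves room.
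\end{abstract}

\section{Introduction}
We ask which boundary points of the capacity region of a discrete memoryless broadcast channel (DMBC) can be improved by feedback. None can if the channel is physically degraded \cite{gamal78} or is a product of two reversely physically degraded channels \cite{ramachandran}. Gains for particular channels, and general inner bounds, appear in \cite{dueck,kramer,shayevitz,venkataramanan,bracher}.

The closest results are due to Wu and Wigger. For strictly less-noisy DMBCs, feedback of any positive rate from the weaker receiver improves every boundary point that is interior to the capacity region of an enhanced channel \cite[Theorem~3]{wu13}. Their journal paper \cite{wu16} extends this to strictly essentially less-noisy DMBCs, and more generally to Marton codes in which one receiver can decode a cloud center of higher rate than the other. In both papers, this spare rate carries the weaker receiver's outputs to the stronger one. The argument gives no gain when there is no spare rate, for example when the two marginal channels are equal.

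For Gaussian channels, the gain from feedback was found in \cite{ozarow}. Perfect feedback from the stronger receiver suffices \cite{bhaskaran}, and the parameters for which passive noisy feedback helps are determined in \cite{ravi}.

In this paper we use feedback to \emph{create} spare rate. The private codeword of one receiver is made to depend on that receiver's estimation error in the preceding block. As in posterior matching \cite{feder}, this costs that receiver nothing. The other receiver sees a correlation between the two blocks, and the sign of the correlation carries an additional message. Letting one receiver's feedback shape the signal seen by the other is in the spirit of \cite{bhaskaran}. The way we then spend the spare rate is that of \cite{wu13,wu16}.

For \emph{nondegenerate} DMBCs (Definition~\ref{def:nd}), the scheme improves every pair of positive rates in Marton's region. It therefore improves the whole boundary of the capacity region, apart from its two end points, whenever Marton's region is tight. This includes all nondegenerate more capable DMBCs. We also disprove the unconditional statement: \cite[Theorem~3]{wu13} becomes false if the word ``strictly'' is deleted, even with perfect feedback from both receivers.

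Rates are in nats. Bold letters denote rate pairs, such as $\bR=(R_1,R_2)$, and $\bR>\mathbf{0}$ means that both rates are positive. We write $A^n=(A_1,\ldots,A_n)$ and $A_t^n=(A_t,\ldots,A_n)$. Interiors are taken in $\mathbb{R}^2$.

\section{Channel model}\label{sec:model}
The DMBC has finite alphabets $\mathcal{X},\mathcal{Y}_1,\mathcal{Y}_2$, each with at least two letters, and law $P_{Y_1Y_2|X}$. In $N$ channel uses, the transmitter sends independent uniform messages $M_1,M_2$ of rates $R_1,R_2$. After time $t$, Receiver~$i$ returns a function $F_{i,t}\in\mathcal{F}_{i,t}$ of $Y_i^t$ over a noiseless link, subject to
\[
|\mathcal{F}_{i,1}|\cdots|\mathcal{F}_{i,N}|\leq e^{N\RF{i}}.
\]
The input $X_t$ is a function of $(M_1,M_2,F_1^{t-1},F_2^{t-1})$, and Receiver~$i$ estimates $M_i$ from $Y_i^N$. The closure of the set of rate pairs achievable with vanishing error probability is $\CFB(\RF1,\RF2)$. It is convex by time sharing. The model of \cite{wu13} has $\RF2=0$, and feedback is perfect if $\RF{i}\geq\ln|\mathcal{Y}_i|$ for both $i$. Put
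\[
\CNo:=\CFB(0,0),\qquad C_i:=\max_{P_X}I(X;Y_i),\qquad C_{12}:=\max_{P_X}I(X;Y_1Y_2).
\]

\begin{Definition}\label{def:nd}
A DMBC is \emph{nondegenerate} if $I(X;Y_1)$, $I(X;Y_2)$, $I(X;Y_1|Y_2)$ and $I(X;Y_2|Y_1)$ are positive whenever $X$ is not constant.
\end{Definition}
It suffices to check inputs supported on two letters. Thus a DMBC is nondegenerate exactly when each marginal channel has distinct rows and no restriction to two input letters is physically degraded in either direction. A binary-input DMBC with $C_1,C_2>0$ is nondegenerate unless it is physically degraded. A DMBC with conditionally independent outputs and positive transition probabilities is nondegenerate if each marginal channel has distinct rows.

We use the following known bounds. All auxiliary random variables in them are finite and depend on the outputs only through $X$.

\emph{Marton's region.} Given $P_{U_0U_1U_2}$ and $X=f(U_0,U_1,U_2)$, put
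\begin{equation}\label{eq:ab}
a_1:=I(U_1;Y_1|U_0),\qquad a_2:=I(U_2;Y_2|U_0)-I(U_1;U_2|U_0),\qquad b_i:=I(U_0;Y_i).
\end{equation}
Marton's region \cite{marton} consists of the nonnegative pairs that satisfy
\begin{equation}\label{eq:marton}
R_1\leq I(U_0U_1;Y_1),\qquad R_2\leq I(U_0U_2;Y_2),\qquad R_1+R_2\leq a_1+a_2+\min\{b_1,b_2\}
\end{equation}
for some such choice. Let $\RM{k}$ be Marton's region for $k$ uses of the channel, scaled by $1/k$. The closure of $\bigcup_k\RM{k}$ is $\CNo$; see, e.g., \cite{salek}. The region $\RM1$ can be strictly smaller \cite{huang}.

\emph{Superposition coding.} The region $\RSP\subseteq\CNo$ consists of the nonnegative pairs that satisfy
\begin{equation}\label{eq:sp}
R_1\leq I(U;Y_1),\qquad R_1+R_2\leq I(X;Y_2|U)+\min\{I(U;Y_1),I(U;Y_2)\}
\end{equation}
for some $P_{UX}$. It equals $\CNo$ if the DMBC is \emph{more capable}, i.e., $I(X;Y_2)\geq I(X;Y_1)$ for all $P_X$ \cite{gamal79}, and also if it is essentially less-noisy in the sense of \cite{nair10}. The more capable class contains the \emph{less-noisy} DMBCs, for which $I(U;Y_2)\geq I(U;Y_1)$ for all $P_{UX}$. Such a DMBC is \emph{strictly} less-noisy if equality forces $I(U;Y_1)=0$.

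\emph{Outer bounds.} Every $\bR\in\CNo$ satisfies, for some $P_{UX}$ \cite{marton,nair07},
\begin{equation}\label{eq:outer}
R_1\leq I(U;Y_1),\qquad R_1+R_2\leq I(U;Y_1)+I(X;Y_2|U).
\end{equation}
The \emph{enhanced} channel in which Receiver~2 also observes $Y_1$ is physically degraded. With or without feedback \cite{gamal78}, its capacity region $\CE1$ consists of the nonnegative pairs with
\[
R_1\leq I(U;Y_1),\qquad R_2\leq I(X;Y_1Y_2|U)
\]
for some $P_{UX}$. Exchanging the receivers gives $\CE2$. Both regions contain $\CFB(\RF1,\RF2)$.

\section{Main Results}\label{sec:results}
Fix a choice of auxiliaries as in \eqref{eq:ab}, and let $P$ be the law of $\xi:=(U_0,U_1,U_2,X,Y_1,Y_2)$. Call two functions $g(u_0,u_1,y_1)$ and $h(u_0,u_1)$ \emph{admissible} if they take values in $[-1,1]$ and, under $P$,
\begin{equation}\label{eq:adm}
\Ex[g\,|\,U_0,Y_1]=0,\qquad \Ex[h\,|\,U_0]=0.
\end{equation}
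An admissible pair couples a sign $\Sigma\in\{-1,1\}$ and two copies $\xi',\xi$ through the pmf
\begin{equation}\label{eq:law}
\tfrac12P(\xi')P(\xi)\big(1+\sigma\,g(u_0',u_1',y_1')\,h(u_0,u_1)\big).
\end{equation}
Under this pmf, define
\[
W:=(\Sigma,U_0',U_0),\qquad \Gamma:=I(U_2'Y_2';U_2Y_2|W).
\]

\begin{Theorem}\label{thm:scheme}
Consider any DMBC, any choice of auxiliaries with $a_2\geq0$, and any admissible pair. Suppose that $\bR\in\CNo$ and $S>0$ satisfy
\begin{subequations}\label{eq:cons}
\begin{align}
R_1&\leq a_1+b_1, & R_1+R_2&\leq a_1+a_2+b_1,\\
R_2+S&\leq a_2+b_2+\Gamma/2, & R_1+R_2+S&\leq a_1+a_2+b_2+\Gamma/2.
\end{align}
\end{subequations}
Then, for every $\bE\in\CE1$,
\begin{equation}\label{eq:gain}
(1-\gamma)\bR+\gamma\bE\in\CFB(\RF1,0),\qquad
\gamma:=\min\Big\{1,\frac{\RF1}{\ln|\mathcal{Y}_1|}\Big\}\cdot\frac{S}{S+\ln|\mathcal{Y}_1|}.
\end{equation}
Moreover, an admissible pair with $\Gamma>0$ exists whenever
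\begin{equation}\label{eq:pos}
I(U_1;U_2Y_2|U_0Y_1)>0\quad\text{and}\quad I(U_1;U_2Y_2|U_0)>0.
\end{equation}
\end{Theorem}
\begin{proof}
See Section~\ref{sec:scheme}.
\end{proof}

\begin{Remark}\label{rem:ww}
Let $\bR$ satisfy \eqref{eq:sp}, and take $U_0=U$, $U_1$ constant, $U_2=X$ and $g=0$. If $S:=I(U;Y_2)-I(U;Y_1)$ is positive, then \eqref{eq:cons} holds. This is the case used to prove \cite[Theorem~3]{wu13}. The new term is $\Gamma/2$.
\end{Remark}

The next theorem is the main result.

\begin{Theorem}\label{thm:main}
Let the DMBC be nondegenerate.
\begin{enumerate}
\item Let $\RF2>0$. Every $\bR>\mathbf{0}$ in $\RSP$ is an interior point of $\CFB(0,\RF2)$, and the largest sum rate in $\CFB(0,\RF2)$ exceeds $C_2$.
\item Let $\RF1,\RF2>0$ and $k\geq1$. Every $\bR>\mathbf{0}$ in $\RM{k}$ is an interior point of $\CFB(\RF1,\RF2)$, and no pair in $\RM{k}$ attains the feedback sum capacity.
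\end{enumerate}
\end{Theorem}
\begin{proof}
See Section~\ref{sec:main}.
\end{proof}

\begin{Corollary}\label{cor:mc}
Let the DMBC be nondegenerate, and more capable or essentially less-noisy. For every $\RF2>0$, every $\bR>\mathbf{0}$ in $\CNo$ is an interior point of $\CFB(0,\RF2)$, and feedback strictly increases the sum capacity.
\end{Corollary}
\begin{proof}
Here $\CNo=\RSP$, whose largest sum rate is $C_2$.
\end{proof}

In particular, for a binary-input more capable DMBC with $C_1>0$, feedback helps if and only if the channel is not physically degraded in either direction.

\begin{Example}
Let the outputs be obtained through independent binary symmetric channels with crossover probabilities $0<p_2\leq p_1<1/2$. Equality is allowed. Use the alphabet $\{-1,1\}$ and put $\tau_i:=1-2p_i$. Apply Theorem~\ref{thm:scheme} with the receivers exchanged, $U_0$ and $U_1$ constant, $U_2=X$ uniform, $g=(x-\tau_2y_2)/(1+\tau_2)$ and $h=x$. Then $\Ex[Y_1'Y_1|\Sigma]=\Sigma\,\tau_1^2(1-\tau_2)$, so
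\[
\Gamma=\ln2-H_{\mathrm{b}}\Big(\frac{1-\tau_1^2(1-\tau_2)}{2}\Big)>0,
\]
where $H_{\mathrm{b}}$ is the binary entropy function. With $\bR=(0,C_2)$, $\bE=(C_{12},0)$ and $S=\Gamma/2$, the sum capacity is at least
\[
C_2+\min\Big\{1,\frac{\RF2}{\ln2}\Big\}\frac{\Gamma}{\Gamma+2\ln2}\,(C_{12}-C_2).
\]
\end{Example}

One might hope that, without any hypothesis, feedback improves every point that the enhanced channels do not rule out. This is false even for stochastically degraded channels, which are less-noisy.

\begin{Theorem}\label{thm:counter}
There is a stochastically degraded DMBC such that, for all feedback rates,
\begin{equation}\label{eq:counter}
\CFB(\RF1,\RF2)=\CNo=\{\bR\geq\mathbf{0}:\ R_1\leq\ln2,\ \ 2R_1+R_2\leq\ln6\},
\end{equation}
although every pair with $0<R_1<\ln2$ and $2R_1+R_2=\ln6$ is an interior point of $\CE1\cap\CE2$.
\end{Theorem}
\begin{proof}
See Section~\ref{sec:counter}.
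\end{proof}

\begin{Remark}
Theorem~\ref{thm:main} does not cover boundary points of $\CNo$ that lie in no $\RM{k}$, because our gain is not bounded below uniformly in $k$. Whether feedback improves all such points of a nondegenerate DMBC is left open.
\end{Remark}

\section{Proof of Theorem~\ref{thm:scheme}}\label{sec:scheme}
We first assume that Receiver~1 feeds back its outputs perfectly. We construct a scheme that achieves $\bR$ and also delivers to Receiver~2 a \emph{side message} of rate $S$, known in advance to the transmitter and to Receiver~1. Section~\ref{sub:relay} turns the side message into the gain \eqref{eq:gain}.

\subsection{Properties of the coupling}
Sum \eqref{eq:law} over the appropriate variables, using the second identity in \eqref{eq:adm}, the first identity in \eqref{eq:adm}, and the symmetry of $\sigma$, respectively. This gives the first three properties below. The fourth is read off from \eqref{eq:law}.
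\begin{itemize}
\item[(P1)] $\Sigma$, $\xi'$ and $U_0$ are independent, $\Sigma$ is uniform, and $\xi'\sim P$.
\item[(P2)] $\Sigma$, $(U_0',Y_1')$ and $\xi$ are independent, and $\xi\sim P$.
\item[(P3)] $\xi'$ and $\xi$ are independent.
\item[(P4)] The law of $U_1$ given $(W,\xi')$ depends only on $(W,U_1',Y_1')$. The law of $(U_2,X,Y_1,Y_2)$ given $(W,\xi',U_1)$ is $P(\cdot\,|U_0,U_1)$.
\end{itemize}

We now prove the last assertion of the theorem. By \eqref{eq:pos}, there are indicator functions $\phi,\psi$ of $(U_2,Y_2)$ such that, under $P$, neither of
\[
g:=\Ex[\phi|U_0,U_1,Y_1]-\Ex[\phi|U_0,Y_1],\qquad h:=\Ex[\psi|U_0,U_1]-\Ex[\psi|U_0]
\]
vanishes almost surely. Set both to zero at arguments of probability zero. This pair is admissible, and
\[
\Ex\big[\Sigma\,\phi(U_2',Y_2')\,\psi(U_2,Y_2)\big]=\Ex_P[g\phi]\,\Ex_P[h\psi]=\Ex_P[g^2]\,\Ex_P[h^2]>0.
\]
Suppose that $\Gamma=0$. Then $(U_2',Y_2')$ and $(U_2,Y_2)$ are independent given $W$. By (P1) and (P2), their conditional laws depend only on $U_0'$ and $U_0$. Since $\Sigma$ has mean zero and is independent of $(U_0',U_0)$, the expectation above vanishes, a contradiction. Hence $\Gamma>0$.

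\subsection{A two-block scheme with a side message}
Split the messages into private parts $m_1,m_2$ of rates $\rho_i:=\min\{R_i,a_i\}$ and a common part $m_0$ of rate $\rho_0:=R_1+R_2-\rho_1-\rho_2$. By \eqref{eq:cons},
\begin{equation}\label{eq:rho}
\rho_1\leq a_1,\qquad \rho_0+\rho_1\leq a_1+b_1,\qquad \rho_2\leq a_2,\qquad \rho_0+S+\rho_2\leq a_2+b_2+\Gamma/2.
\end{equation}
Denote the side message by $s$. The scheme uses two blocks of length $n$, and primed letters refer to the first block. Message rates are normalized by $2n$. The auxiliary indices $l_1,l_2',l_2$ take $\lceil e^{nr_1}\rceil$, $\lceil e^{nr_2'}\rceil$ and $\lceil e^{nr_2}\rceil$ values. Typicality is with respect to \eqref{eq:law}, with tolerances that increase from each step to the next and are all sufficiently small.

\textit{1) Codebooks:} For each $(m_0,s)$, draw a cloud center $w^n$ i.i.d.\ according to $P_W$. For each cloud center, draw the following words, letter by letter and conditionally independently:
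\begin{itemize}
\item $u_1'^n(m_1)$ according to $P_{U_1'|W}$, and on each of these, $u_1^n(m_1,l_1)$ according to $P_{U_1|WU_1'}$;
\item $u_2'^n(m_2,l_2')$ according to $P_{U_2'|W}$, and on each of these, $u_2^n(m_2,l_2',l_2)$ according to $P_{U_2|WU_2'}$.
\end{itemize}

\textit{2) Transmitter:} The messages determine $w^n$ and $u_1'^n$. The transmitter chooses $l_2'$ so that $(w^n,u_1'^n,u_2'^n)$ is typical. In the first block it sends $f(u_{0,t}',u_{1,t}',u_{2,t}')$, $t=1,\ldots,n$, and learns $y_1'^n$ by feedback.

It then chooses $l_1$ so that $(w^n,u_1'^n,u_2'^n,y_1'^n,u_1^n)$ is typical, and next $l_2$ so that this tuple together with $u_2^n$ is typical. In the second block it sends $f(u_{0,t},u_{1,t},u_{2,t})$. Each search returns the first suitable index, or $1$ if there is none.

\textit{3) Receiver~1:} Knowing $s$, it finds the unique $(m_0,m_1)$ such that $(w^n,u_1'^n,u_1^n,y_1'^n,y_1^n)$ is typical for some $l_1$.

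\textit{4) Receiver~2:} It finds the unique $(m_0,s,m_2)$ such that $(w^n,u_2'^n,u_2^n,y_2'^n,y_2^n)$ is typical for some $(l_2',l_2)$.

\textit{5) Analysis:} We use the covering, packing and conditional typicality lemmas \cite[Chs.~2--3]{book}. The candidates in each of the three searches have not been examined earlier. Given everything selected and observed so far, they are therefore still independent with the stated laws. Also, $y_1'^n$ is typical with the first-block words with high probability, by conditional typicality. Hence all three searches succeed with probability tending to one if
\begin{align*}
r_2'&>I(U_2';U_1'|W)=H(U_2'|W)-H(U_2|U_0U_1),\\
r_1&>I(U_1;U_2'Y_1'|WU_1')=I(U_1;Y_1'|WU_1'),\\
r_2&>I(U_2;U_1'Y_1'U_1|WU_2')=H(U_2|WU_2')-H(U_2|U_0U_1).
\end{align*}
The equalities follow from (P1) and (P4). So $r_1$ and $r_2'+r_2$ may be taken arbitrarily close to
\[
\lambda_1:=I(U_1;Y_1'|WU_1')\qquad\text{and}\qquad\lambda_2:=H(U_2'U_2|W)-2H(U_2|U_0U_1).
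\]

The codebooks, the messages and $y_1'^n$ determine all selected words. Given these, $Y_2'^n$ is generated memorylessly by $P_{Y_2|XY_1}$, and the second-block outputs are generated independently by the channel. This agrees with \eqref{eq:law}. By conditional typicality, the selected words and all four output sequences are jointly typical with probability tending to one.

Words with the correct cloud center and a wrong private message are independent of the outputs given $w^n$. Words with a wrong index $(m_0,s)$ are independent of the outputs. By the packing lemma, both receivers succeed with probability tending to one if
\begin{subequations}\label{eq:pack}
\begin{align}
2\rho_1&<I(U_1'U_1;Y_1'Y_1|W)-\lambda_1,\label{eq:p1}\\
2(\rho_0+\rho_1)&<I(WU_1'U_1;Y_1'Y_1)-\lambda_1,\label{eq:p2}\\
2\rho_2&<I(U_2'U_2;Y_2'Y_2|W)-\lambda_2,\label{eq:p3}\\
2(\rho_0+S+\rho_2)&<I(WU_2'U_2;Y_2'Y_2)-\lambda_2.\label{eq:p4}
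\end{align}
\end{subequations}
A condition whose left side is zero is not needed, since there is then no wrong message of that kind.

By the chain rule, (P1), (P2) and (P4), the right side of \eqref{eq:p1} is
\[
I(U_1';Y_1'|W)+I(U_1'U_1;Y_1|WY_1')=a_1+H(Y_1|U_0)-H(Y_1|U_0U_1)=2a_1.
\]
By (P2), $I(W;Y_1'Y_1)=2b_1$, so the right side of \eqref{eq:p2} is $2(a_1+b_1)$. The right side of \eqref{eq:p3} is
\[
2H(U_2|U_0U_1)-H(U_2'U_2|WY_2'Y_2)\geq2H(U_2|U_0U_1)-2H(U_2|U_0Y_2)=2a_2.
\]
By (P1)--(P3), the right side of \eqref{eq:p4} is
\begin{align*}
&2H(U_2|U_0U_1)+H(Y_2'Y_2)-H(U_2'Y_2'U_2Y_2|W)\\
&\qquad=2H(U_2|U_0U_1)+2H(Y_2)-2H(U_2Y_2|U_0)+\Gamma=2(a_2+b_2)+\Gamma.
\end{align*}
In view of \eqref{eq:rho}, all required conditions hold once $\rho_0,\rho_1,\rho_2,S$ are multiplied by $1-\delta$, for any $\delta\in(0,1)$. The error probability, averaged over the codebooks, is the same for every $s$. The side message may therefore have any distribution.

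\subsection{Using the side message}\label{sub:relay}
This step follows \cite{wu13}. Precede the two blocks by $n_0$ channel uses of a no-feedback code for the enhanced channel, with rates close to $\bE$. Receiver~1 decodes this code as usual and feeds back its $n_0$ outputs. These outputs form the side message $s$, which is possible if
\[
n_0\ln|\mathcal{Y}_1|\leq2n(1-\delta)S.
\]
After decoding $s$, Receiver~2 has both output sequences of the first $n_0$ channel uses and decodes as in the enhanced channel.

Take the largest such $n_0$, fix good codebooks, and let $n\to\infty$ and then $\delta\to0$. The fraction $n_0/(n_0+2n)$ tends to $S/(S+\ln|\mathcal{Y}_1|)$, and the feedback rate is at most $\ln|\mathcal{Y}_1|$. Use this scheme for a fraction $\min\{1,\RF1/\ln|\mathcal{Y}_1|\}$ of the time, and a no-feedback code for $\bR$ otherwise. This proves \eqref{eq:gain}.\qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}
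Nondegeneracy gives $0<C_i<C_{12}$ for $i=1,2$. We need two further consequences. Both also hold with the receivers exchanged.

\begin{Lemma}\label{lem:gamma}
If $H(X|U_0U_2)>0$, then some admissible pair has $\Gamma>0$.
\end{Lemma}
\begin{proof}
Since $X=f(U_0,U_1,U_2)$,
\[
I(U_1;U_2Y_2|U_0Y_1)\geq I(X;Y_2|U_0U_2Y_1),\qquad I(U_1;U_2Y_2|U_0)\geq I(X;Y_2|U_0U_2).
\]
For some value of $(U_0,U_2)$, the input is not constant. Both right sides are thus positive, and \eqref{eq:pos} holds.
\end{proof}

\begin{Lemma}\label{lem:room}
For every $\bR>\mathbf{0}$ in $\CNo$, there is $\bE\in\CE1$ with $E_1>R_1$ and $E_2>R_2$.
\end{Lemma}
\begin{proof}
Choose $P_{UX}$ as in \eqref{eq:outer}. If $H(X|U)=0$, then $R_1+R_2\leq C_1$, so $R_1/C_1+R_2/C_{12}<1$. The claim follows because $\CE1$ contains $(C_1,0)$ and $(0,C_{12})$.

If $H(X|U)>0$, then $R_1\leq I(X;Y_1)-I(X;Y_1|U)<C_1$ and $\epsilon:=I(X;Y_1|UY_2)>0$. The pair $(I(U;Y_1),I(X;Y_2|U)+\epsilon)$ lies in $\CE1$. The enhanced Receiver~2 can decode whatever Receiver~1 can, so rate may be moved from the first message to the second. Hence $(R_1,R_2+\epsilon)\in\CE1$. Mixing this pair with a small amount of $(C_1,0)$ gives $\bE$.
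\end{proof}

\subsection{Statement 1)}
Let $\bR>\mathbf{0}$ satisfy \eqref{eq:sp}. We may assume that $H(X|U)>0$. Indeed, otherwise $R_1+R_2\leq\min_iI(X;Y_i)$. In that case, replace $U$ by a variable that equals $X$ with probability $\eta:=R_1/(R_1+R_2)$ and is an erasure otherwise. Then
\[
I(U;Y_i)=\eta I(X;Y_i)\geq R_1\quad(i=1,2),\qquad I(X;Y_2|U)=(1-\eta)I(X;Y_2)\geq R_2>0.
\]
So \eqref{eq:sp} still holds, and now $H(X|U)>0$.

Apply Theorem~\ref{thm:scheme} with the receivers exchanged, $U_0=U$, $U_2=X$ and $U_1$ constant. Conditions \eqref{eq:cons} become
\[
R_1+R_2\leq I(X;Y_2),\qquad R_1+S\leq I(U;Y_1)+\tfrac\Gamma2,\qquad R_1+R_2+S\leq I(U;Y_1)+I(X;Y_2|U)+\tfrac\Gamma2.
\]
By Lemma~\ref{lem:gamma}, we can arrange $\Gamma>0$, and by \eqref{eq:sp} the conditions hold with $S=\Gamma/2$. Take $\bE\in\CE2$ from Lemma~\ref{lem:room}. Then $\CFB(0,\RF2)$ contains a pair that exceeds $\bR$ in both coordinates, so $\bR$ is an interior point.

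For the sum rate, use the same argument with $U$ constant, $P_X$ achieving $C_2$, $\bR=(0,C_2)$ and $\bE=(C_{12},0)$. It yields the sum rate $(1-\gamma)C_2+\gamma C_{12}>C_2$.

\subsection{Statement 2) for $k=1$}
Let $\bR>\mathbf{0}$ satisfy \eqref{eq:marton}, and suppose that it is not an interior point of $\mathcal{C}:=\CFB(\RF1,\RF2)$. By convexity, there is a nonzero $\mu=(\mu_1,\mu_2)$ with
\begin{equation}\label{eq:support}
\mu\cdot\bR'\leq\mu\cdot\bR\qquad\text{for all }\bR'\in\mathcal{C}.
\end{equation}
Either coordinate of $\bR$ can be decreased within $\mathcal{C}$, so $\mu_1,\mu_2\geq0$. The hypotheses and \eqref{eq:marton} are symmetric in the receivers, so we may assume $\mu_1\geq\mu_2$.

Put $D:=a_1+a_2+\min\{b_1,b_2\}$. Applying \eqref{eq:support} to $(C_1,0)$ gives $\mu_1C_1\leq\mu\cdot\bR\leq\mu_1D$. Thus $D\geq C_1\geq a_1+b_1$, and the pair
\[
\bQ:=(a_1+b_1,\ D-a_1-b_1)
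\]
satisfies $0\leq Q_2\leq a_2$. In particular $a_2\geq0$. The pair $\bQ$ satisfies \eqref{eq:marton}, and it satisfies \eqref{eq:cons} with $S=\Gamma/2$. Furthermore,
\[
\mu\cdot\bQ=(\mu_1-\mu_2)(a_1+b_1)+\mu_2D\geq\mu\cdot\bR.
\]

Suppose first that $H(X|U_0U_2)>0$. Take $\Gamma>0$ from Lemma~\ref{lem:gamma}, and take $\bE$ from Lemma~\ref{lem:room}, so that $\mu\cdot\bE>\mu\cdot\bR$. By Theorem~\ref{thm:scheme}, $(1-\gamma)\bQ+\gamma\bE\in\mathcal{C}$ for some $\gamma>0$. This contradicts \eqref{eq:support}.

Suppose instead that $X$ is a function of $(U_0,U_2)$, and put $U:=(U_0,U_1)$. The chain rule gives $a_2\leq I(U_2;Y_2|U)=I(X;Y_2|U)$. Data processing along $U_1-(U_0,U_2)-Y_1$ gives $a_1\leq I(U_1;U_2|U_0)$. Hence
\[
a_1+a_2+b_1\leq I(U;Y_1)+I(X;Y_2|U),\qquad a_1+a_2+b_2\leq I(X;Y_2)=I(U;Y_2)+I(X;Y_2|U).
\]
Since also $R_1\leq I(U;Y_1)$, we have $\bR\in\RSP$. By Statement~1), $\bR$ is an interior point of $\mathcal{C}$, again a contradiction.

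An interior point does not attain the sum capacity. Neither does a pair with a zero coordinate: its sum is at most $\max\{C_1,C_2\}$, and Statement~1) applies to both orderings of the receivers.

\subsection{Statement 2) for $k>1$}
A code for the $k$-fold channel with feedback rates $k\RF{i}$ is a code for the original channel with feedback rates $\RF{i}$. It therefore suffices to show that the $k$-fold channel is nondegenerate.

Its marginal channels clearly have distinct rows. For any two distinct input letters, nondegeneracy provides an output $y_1$ that has positive probability under both and for which the two conditional laws of $Y_2$ differ. Given two distinct input words, choose such an output at each position where they differ, and any possible output elsewhere. The resulting $y_1^k$ has positive probability under both words. The two conditional laws of $Y_2^k$ are products that differ in at least one factor, so they differ. The same holds with the receivers exchanged.\qed

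\section{Proof of Theorem~\ref{thm:counter}}\label{sec:counter}
\subsection{The channel}
The outputs are $Y_1=(J,K)$ and $Y_2=(J,T,Z)$, where
\[
J\in\{0,1\},\qquad K\in\{1,\ldots,7\},\qquad T\in\mathbb{Z}_6,\qquad Z=(Z(1),\ldots,Z(7))\in\{-1,1\}^7.
\]
Given the input, $J$, $T$ and $(K,Z)$ are independent, and $K$ is uniform. An input letter consists of one of three modes and its parameters, taken from $j\in\{0,1\}$, $d\in\mathbb{Z}_6$ and $\beta\in\{-1,1\}$:
\begin{center}
\begin{tabular}{c|c|c|c|c}
mode & parameters & $J$ & $T$ & $Z$ given $K$\\\hline
A & $d$ & uniform & $d$ & uniform\\
B & $j,d$ & $j$ & uniform on $\{d,d+1,d+2,d+3\}$ & uniform\\
C & $j,\beta$ & $j$ & uniform & uniform subject to $Z(K)=\beta$
\end{tabular}
\end{center}
Since $K$ is independent of $(X,J)$, the output $Y_1$ is a stochastically degraded version of $Y_2$.

Put $c:=\ln(3/2)$. Without feedback, mode~A achieves $(0,\ln6)$ and mode~B achieves $(\ln2,c)$. Time sharing gives the region in \eqref{eq:counter}.

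A receiver that knows $K$ can read $\beta$ from $Z$. So $\CE1$ contains $(\ln2,\ln2)$ as well as $(0,\ln6)$. By mode~A, $\CE2$ contains all nonnegative pairs with $R_1+R_2\leq\ln6$. Since $c<\ln2$, the assertion about interior points follows.

Feedback does not increase the capacity $C_1=\ln2$; this also follows from $\CFB\subseteq\CE1$. It remains to show that $2R_1+R_2\leq\ln6$ under perfect feedback. Write $O:=(T,Z)$, with alphabet $\mathcal{O}$.

\subsection{A single-letter inequality}
\begin{Lemma}\label{lem:single}
Consider one channel use, in which mode~A has probability $\theta$. Let $V$ be any finite random variable jointly distributed with $(X,K,O)$; no Markov chain is assumed. Then
\[
\ln|\mathcal{O}|-H(O|V)-I(V;K)\leq c+\theta\ln4+2I(V;O|XK).
\]
\end{Lemma}
\begin{proof}
Let $\kappa$ be the probability of mode~C. We have $\ln6-H(T|X)=\theta\ln6+(1-\theta-\kappa)c$ and $H(T|XKZ)=H(T|X)$. Therefore
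\begin{equation}\label{eq:T}
\ln6-H(T|VZ)\leq\ln6-H(T|VXKZ)=c+\theta\ln4-\kappa c+I(V;T|XKZ).
\end{equation}
The lemma follows by adding \eqref{eq:T} to
\begin{equation}\label{eq:Z}
7\ln2-H(Z|V)\leq\kappa c+I(V;K)+2I(V;Z|XK),
\end{equation}
which we now prove.

Fix a value $v$. Put $\pi_i:=\Pr(K=i|v)$ and $q_i:=\Pr(K=i,\text{ mode C}|v)$, so that $q_i\leq\pi_i$. Let $\nu$ be the uniform law on $\{-1,1\}^7$, let $P_v$ be the law of $Z$ given $V=v$, and let
\[
\tilde P_v:=\sum_{x,i}\Pr(X=x,K=i|v)\,P_{Z|XK}(\cdot\,|x,i).
\]
Joint convexity of relative entropy gives
\begin{equation}\label{eq:conv}
\sum_v\Pr(V=v)\,D(P_v\|\tilde P_v)\leq I(V;Z|XK).
\end{equation}
The density of $\tilde P_v$ with respect to $\nu$ has the form $\ell(z)=1+\sum_i\alpha_iz(i)$ with $|\alpha_i|\leq q_i$. Hence $\Ex_{\tilde P_v}[\ell]=\Ex_\nu[\ell^2]=1+\sum_i\alpha_i^2$. By Jensen's inequality, $\Ex_{P_v}[\ln\ell]\leq D(P_v\|\tilde P_v)+\ln\Ex_{\tilde P_v}[\ell]$. Thus
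\begin{equation}\label{eq:dv}
D(P_v\|\nu)=D(P_v\|\tilde P_v)+\Ex_{P_v}[\ln\ell]\leq2D(P_v\|\tilde P_v)+\sum_iq_i\pi_i.
\end{equation}

We claim that, for $0\leq q\leq\pi\leq1$,
\begin{equation}\label{eq:scalar}
q(\pi-c)\leq\pi\ln(7\pi)-\pi+\tfrac17.
\end{equation}
The right side is nonnegative, which settles the case $\pi\leq c$. The function $\ln(7\pi)-\pi$ increases on $(0,1]$, and $7c>2.8>e$. So for $\pi>c$ we have $\ln(7\pi)-1\geq\pi-c$. Multiplying by $\pi\geq q$ proves the claim.

Summing \eqref{eq:scalar} over $i$ gives $\sum_iq_i\pi_i\leq c\sum_iq_i+\ln7-H(K|V=v)$. Insert this in \eqref{eq:dv}, average over $v$, and use \eqref{eq:conv} and the uniformity of $K$. This gives \eqref{eq:Z}.
\end{proof}

\subsection{The converse}
Consider a sequence of codes with perfect feedback and vanishing error probability. Let $M:=(M_1,M_2)$, and let $\Theta$ be the expected number of uses of mode~A. The joint pmf factors as
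\[
P_M(m)\prod_{t=1}^N\tfrac17\,P_{J|X}(j_t|x_t)\,P_{O|XK}(o_t|x_t,k_t),
\]
where $x_t$ is a function of $m$ and the earlier outputs. Thus $K^N$ is i.i.d.\ and independent of $M$, and
\begin{equation}\label{eq:noise}
H(J^NO^N|MK^N)=\Theta\ln2+\sum_tH(O_t|X_tK_t).
\end{equation}
Define
\[
\Delta_1:=I(M_2K^N;J^N),\qquad\Delta_2:=H(J^N|MK^N)-\Theta\ln2.
\]
These terms measure how much of $J^N$ is spent on helping Receiver~2. We show that this help costs Receiver~1 at least half of what it gains for Receiver~2.

\textit{1) Receiver~1:} By Fano's inequality and the independence of $M_1$ and $(M_2,K^N)$,
\begin{align}
NR_1-o(N)&\leq I(M_1;J^N|M_2K^N)=H(J^N)-\Delta_1-H(J^N|MK^N)\nonumber\\
&\leq(N-\Theta)\ln2-\Delta_1-\Delta_2.\label{eq:R1}
\end{align}

\textit{2) Receiver~2:} We treat $K^N$ as the state in the converse of Gel'fand and Pinsker \cite{gp}. Put $G:=(M_2,J^N)$ and $V_t:=(G,O^{t-1},K_{t+1}^N)$. By the Csisz\'ar sum identity \cite[Ch.~2]{book} and the independence of the $K_t$,
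\begin{align*}
H(O^N|G)&=\sum_t\big[H(O_t|V_t)+I(K_{t+1}^N;O_t|GO^{t-1})\big]\\
&=\sum_t\big[H(O_t|V_t)+I(O^{t-1};K_t|GK_{t+1}^N)\big]\\
&=\sum_t\big[H(O_t|V_t)+I(V_t;K_t)\big]-I(G;K^N).
\end{align*}
Since $M_2$ and $K^N$ are independent, $I(M_2;J^N)+I(G;K^N)=\Delta_1$. Fano's inequality and Lemma~\ref{lem:single} now give
\begin{align}
NR_2-o(N)&\leq I(M_2;J^N)+N\ln|\mathcal{O}|-H(O^N|G)\nonumber\\
&\leq\Delta_1+Nc+\Theta\ln4+2\sum_tI(V_t;O_t|X_tK_t).\label{eq:R2}
\end{align}
The triple $(V_t,X_t,K_t)$ is a function of $(M,J^N,K^N,O^{t-1})$. Hence, by \eqref{eq:noise},
\begin{equation}\label{eq:leak}
\sum_tI(V_t;O_t|X_tK_t)\leq\sum_tH(O_t|X_tK_t)-H(O^N|MJ^NK^N)=\Delta_2.
\end{equation}

\textit{3) Weighted sum:} Adding twice \eqref{eq:R1} to \eqref{eq:R2} and using \eqref{eq:leak}, we obtain
\[
N(2R_1+R_2)-o(N)\leq N(\ln4+c)-\Delta_1\leq N\ln6.
\]
This proves \eqref{eq:counter}.\qed

\section{Extension: Noisy Feedback}
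As in \cite{wu13}, the feedback links may be replaced by discrete memoryless channels of positive capacity over which the receivers can code. The scheme of Section~\ref{sec:scheme} needs feedback only twice: after the first $n_0$ channel uses, and after the first of the two blocks. At each of these moments, suspend the scheme while the receiver conveys its outputs reliably. This takes a number of channel uses proportional to $n$, during which the transmitter runs a no-feedback code for $\bR$. The result is again $(1-\gamma)\bR+\gamma\bE$ for some $\gamma>0$. The proof of Theorem~\ref{thm:main} uses nothing more, so Theorem~\ref{thm:main} and Corollary~\ref{cor:mc} remain valid.

\begin{thebibliography}{99}
\bibitem{gamal78} A. El Gamal, ``The feedback capacity of degraded broadcast channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~24, 1978.
\bibitem{ramachandran} V. Ramachandran and S. R. B. Pillai, ``Feedback-capacity of degraded Gaussian vector BC using directed information and concave envelopes,'' arXiv:1704.05479.
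\bibitem{dueck} G. Dueck, ``Partial feedback for two-way and broadcast channels,'' \emph{Inf. Control}, vol.~46, 1980.
\bibitem{kramer} G. Kramer, ``Capacity results for the discrete memoryless network,'' \emph{IEEE Trans. Inf. Theory}, vol.~49, 2003.
\bibitem{shayevitz} O. Shayevitz and M. Wigger, ``On the capacity of the discrete memoryless broadcast channel with feedback,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, 2013.
\bibitem{venkataramanan} R. Venkataramanan and S. S. Pradhan, ``An achievable rate region for the broadcast channel with feedback,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, 2013.
\bibitem{bracher} A. Bracher and M. Wigger, ``Feedback and partial message side-information on the semideterministic broadcast channel,'' arXiv:1508.01880.
\bibitem{wu13} Y. Wu and M. Wigger, ``Any positive feedback rate increases the capacity of strictly less-noisy broadcast channels,'' in \emph{Proc. IEEE Inf. Theory Workshop}, 2013, arXiv:1307.5552.
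\bibitem{wu16} Y. Wu and M. Wigger, ``Coding schemes with rate-limited feedback that improve over the nofeedback capacity for a large class of broadcast channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, 2016, arXiv:1401.6219.
\bibitem{ozarow} L. H. Ozarow and S. K. Leung-Yan-Cheong, ``An achievable region and outer bound for the Gaussian broadcast channel with feedback,'' \emph{IEEE Trans. Inf. Theory}, vol.~30, 1984.
\bibitem{bhaskaran} S. R. Bhaskaran, ``Gaussian broadcast channel with feedback,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, 2008.
\bibitem{ravi} A. N. Ravi, S. R. B. Pillai, V. Prabhakaran, and M. Wigger, ``On the capacity enlargement of Gaussian broadcast channels with passive noisy feedback,'' arXiv:2009.08765.
\bibitem{feder} O. Shayevitz and M. Feder, ``Optimal feedback communication via posterior matching,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, 2011.
\bibitem{marton} K. Marton, ``A coding theorem for the discrete memoryless broadcast channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~25, 1979.
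\bibitem{salek} F. Salek and G. Smith, ``A single-letter characterization of the broadcast channel capacity region,'' arXiv:2612.20853.
\bibitem{huang} M. Huang, Y. Liu, and Y. Liu, ``Sub-optimality of Marton's inner bound for the two-receiver broadcast channel,'' arXiv:2608.19869.
\bibitem{gamal79} A. El Gamal, ``The capacity of a class of broadcast channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~25, 1979.
\bibitem{nair10} C. Nair, ``Capacity regions of two new classes of two-receiver broadcast channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, 2010.
\bibitem{nair07} C. Nair and A. El Gamal, ``An outer bound to the capacity region of the broadcast channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~53, 2007.
\bibitem{book} A. El Gamal and Y.-H. Kim, \emph{Network Information Theory}. Cambridge Univ. Press, 2011.
\bibitem{gp} S. I. Gel'fand and M. S. Pinsker, ``Coding for channel with random parameters,'' \emph{Probl. Control Inf. Theory}, vol.~9, 1980.
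\end{thebibliography}

\end{document}
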